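# Memory Sets the Drift and Shape of Harvested Populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodically removing the upper or lower part of a diffusing population has been proposed to produce, respectively, a quasi-steady state or a fixed shape with constant drift, for normal and anomalous dynamics alike. We determine what happens when the survivors keep their memory. For Gaussian walkers with stationary increments whose mean squared displacement increases as $t^\alpha$, $0<\alpha<2$, removal of the lower part moves the population as $t^{(1+\alpha)/2}$. We find the exact prefactor, which changes character at $\alpha=1$. For superdiffusive fractional Brownian motion the profile becomes exponential and widens without bound. For fractional Brownian motion with $\alpha\le1$, including ordinary diffusion, we prove that removal of the upper part gives a unique quasi-steady state from every initial condition. Heavy-tailed continuous-time random walks instead collapse onto the wall, and Lévy walks harvested from below condense into a point.

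---

Selection acts on the present value of a trait, but the individuals it spares carry their whole history with them. When the trait fluctuates with long memory, each removal therefore also changes the future motion of the population. Does the long-time response to harvesting still take a universal form? If so, which properties of the dynamics fix it?

Singh, Assaf, Green and Aghion [1] studied walkers on a half-line that are periodically cut at a percentile of their distribution. They reported two effects. Keeping the lower part ("backward reshaping") leads to a quasi-steady state. Keeping the upper part ("forward reshaping") leads to a fixed shape with constant drift. Their evidence consists of heuristic arguments, Gaussian approximations and simulations. They propose both effects for normal and anomalous diffusion that is slower than ballistic and whose noise has finite moments.

Rigorous results exist for related Markovian problems. Continuous removal of the lowest Brownian particles produces a travelling wave, whose position is known up to $o(1)$ [2]. Continuous removal of the outermost particles produces a steady state [3]. Related branching-selection systems are treated in Refs. [4,5]. These analyses use an evolution equation for the position density, which is unavailable when the walkers have memory.

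Here we work with entire trajectories instead. Our main result is a drift law for Gaussian walkers (Theorem 2), which contains constant drift as the special case of normal diffusion. We also prove the first effect for a family of processes that includes Brownian motion, and show how each effect can fail.

## Quantitative Analysis

### Unharvested walkers with memory

Time is measured in units of the harvesting period $\tau$. The position at the $n$th harvest is
$$X_n=|x_0+Z_n|.$$
The starting point $x_0\ge0$ has law $\rho_0$ and is independent of the free displacement $Z$. The absolute value describes a mirror wall at the origin.

Except in Theorem 4, $Z$ is a centered Gaussian sequence with stationary increments, $Z_0=0$, and variance $V(n)$. Fractional Brownian motion (fBm) has $V(n)=n^\alpha$ and covariance
$$R(t,r)=\tfrac12\left(|t|^\alpha+|r|^\alpha-|t-r|^\alpha\right).$$
Throughout, $s=(1+\alpha)/2$.

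The cost of a path $f$ is $\frac12\|f\|^2$, where $\|\cdot\|$ is the Cameron–Martin norm of two-sided fBm. This Hilbert norm is determined by $f(r)=\langle f,R(\cdot,r)\rangle$. For $\alpha=1$ it is $\|f\|^2=\int f'^2$. For $\alpha<1$ it is the fractional Sobolev norm [6]
$$\|f\|^2=C_\alpha\iint_{\mathbb R^2}\frac{[f(t)-f(r)]^2}{|t-r|^{2+\alpha}}\,dt\,dr .$$
Comparing integrands gives, for $\alpha\le1$,
$$\|\max(f,g)\|^2+\|\min(f,g)\|^2\le\|f\|^2+\|g\|^2,\qquad \big\||f|\big\|\le\|f\|. \tag{1}$$
These inequalities will take the place of the Markov property.

### Consecutive reshapings

Each harvest keeps a fraction $p\in(0,1)$ of the current population, and we set $\gamma=\ln(1/p)$. The thresholds $m_n$ are defined recursively by $P(S_n)=p^n$, where
$$S_n=\{X_k<m_k\text{ for }1\le k\le n\}\quad\text{(backward)},$$
$$S_n=\{X_k>m_k\text{ for }1\le k\le n\}\quad\text{(forward)}.$$
The population just before the $n$th harvest is the law of $X_n$ given $S_{n-1}$. Just after it, the population is the law of $X_n$ given $S_n$. For $p=1/2$, $m_n$ is the median used in Ref. [1]. Survivors are not otherwise disturbed.

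## The effects of consecutive harvests

### Backward Reshaping

**Theorem 1.** *Let $Z$ be fBm with $0<\alpha\le1$, and let $\rho_0$ be arbitrary. Under backward reshaping, $m_n$ converges to some $m_*\in(0,\infty)$, and the density just before a harvest converges in $L^1$ to a density $\rho_*$. Both limits depend only on $\alpha$ and $p$. For $1<\alpha<2$, the thresholds stay bounded away from $0$ and $\infty$.*

The proof is in Appendix A. It identifies $m_*$ as the unique solution of
$$\lim_{n\to\infty}P\left(|Z_k|<m_*\text{ for }1\le k\le n\right)^{1/n}=p.$$
For Brownian motion, $\rho_*$ solves the fixed-point equation that Ref. [1] approximates by a half-Gaussian.

### Forward Reshaping

**The drift law.** Define $A_\alpha$ by the obstacle problem
$$A_\alpha^{-2}=\min\left\{\|f\|^2:\ f(t)\ge t^{s}\text{ for }0\le t\le1\right\}. \tag{2}$$

**Theorem 2.** *Let $V$ be nondecreasing and regularly varying with index $\alpha\in(0,2)$, meaning that $V(\lfloor nt\rfloor)/V(n)\to t^\alpha$ for all $t>0$. Let $\rho_0$ have bounded support. Under forward reshaping,*
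$$m_n\sim E[X_n\mid S_n]\sim A_\alpha\sqrt{2\gamma\,n\,V(n)} . \tag{3}$$
*For $\alpha\ge1$, $A_\alpha=1$. For $\alpha<1$,*
$$\max\left\{\frac12,\ \frac{\sqrt{\Gamma(1+\alpha)\sin(\pi\alpha/2)}}{\Gamma(1+s)}\right\}\le A_\alpha<1. \tag{4}$$

The proof is in Appendix B. All these processes satisfy the assumptions of Ref. [1]. Yet the drift tends to a nonzero constant only if $V(n)/n$ does. Subdiffusive populations slow down, and superdiffusive ones move faster than ballistically.

For Brownian motion cut at the median, Eq. (3) gives a displacement per harvest of $\sqrt{2\ln2}\,\sqrt{2D\tau}\approx1.177\sqrt{2D\tau}$. This is the usual pulled-front speed, and it replaces the estimate $\sqrt{2D\tau}$ of Ref. [1].

The factor $\sqrt{2\gamma nV(n)}$ is the level reached by the top fraction $p^n$ of an *unharvested* population. For $\alpha\ge1$, the earlier harvests therefore do not lower the threshold at leading order. For $\alpha<1$ they do, because the walkers that would end highest typically make a late excursion and are removed before making it.

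**Relation to earlier work.** Variational problems like Eq. (2) describe Gaussian paths constrained by a *prescribed* boundary [7–9]. Here the boundary is unknown and is generated by the survivors. The main step is to show that only one boundary is self-consistent.

The exponent $s$ also governs the rightmost particle of branching fBm, which González Casanova and Igelbrink analysed for $\alpha>1$ [10]. Their constant, at unit branching rate, is $\sqrt2$ times the Gamma-function expression in Eq. (4). Their particles share a common past, whereas harvested walkers are independent.

**The superdiffusive shape.** For $\alpha>1$ the threshold can be located to within a vanishing fraction of the population's width.

**Theorem 3.** *Let $Z$ be fBm with $1<\alpha<2$, let $\rho_0$ have bounded support, and put $w_n=n^{(\alpha-1)/2}/\sqrt{2\gamma}$. Under forward reshaping,*
$$m_n=\sqrt{2\gamma}\,n^{s}-\tfrac12w_n\ln(\pi\gamma n)+o(w_n), \tag{5}$$
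$$P\left(X_n>m_n+xw_n\mid S_n\right)\to e^{-x}\qquad(x\ge0). \tag{6}$$
*Moreover, define $q_n$ by $P(X_n>q_n)=p^n$. Then the total variation distance between the laws of $(X_1,\dots,X_n)$ given $S_n$ and given $X_n>q_n$ tends to zero.*

Thus no fixed shape is reached, since the width $w_n$ diverges. In addition, $n$ consecutive harvests select asymptotically the same individuals as one severe harvest at the end. The proof is in Appendix C.

## Anomalous diffusion with heavy-tailed renewals

We now turn to the two heavy-tailed models considered in Ref. [1]. Both use independent durations $T$, which we take to have a positive density on $(0,\infty)$ and a regularly varying tail $P(T>t)$ of index $-\mu<0$.

- In the continuous-time random walk (CTRW), the walker waits a time $T$ and then jumps by $\pm1$ with equal probabilities.
- In the Lévy walk, it moves for a time $T$ at velocity $\pm v_0$, with a fresh fair sign for each flight.

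We fix $x_0>0$, an integer for the CTRW. If there is an atom at the threshold, the required share of it is removed at random. A harvest does not interrupt the waits or flights of the survivors.

**Theorem 4.**

*(a) Under backward reshaping of the CTRW, all but $O(\ln n)$ of the first $n$ harvests leave every survivor at the origin.*

*(b) Under forward reshaping of the CTRW,*
$$\frac{m_n}{n}\to v=\min_{k>0}\frac{\Lambda(k)+\gamma}{k},\qquad\text{where}\quad\cosh(k)\,E\,e^{-\Lambda(k)T}=1.$$

*(c) Under forward reshaping of the Lévy walk, all survivors of harvest $n$ are at the point $x_0+v_0n$ once $n$ is large. The fraction at that point just before the harvest tends to one.*

The proof is in Appendix D. The simulations of Ref. [1] show extended profiles in cases (a) and (c). Their algorithm restarts the walks from the selected positions after each harvest. If this also resets the waits and flights, the sampled process is Markovian, which would account for the difference.

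## Discussion

The response to harvesting depends on the kind of memory the walkers have. Within the Gaussian class of Theorem 2, the long-time mean squared displacement alone fixes the drift. Across classes it does not. A subdiffusive CTRW advances linearly, while fBm with the same exponent advances as $t^{(1+\alpha)/2}$. Cut from above, the former collapses onto the wall and the latter keeps an extended profile. Harvesting thus distinguishes two mechanisms that the mean squared displacement cannot.

Three questions remain open here. We have not proved convergence under backward reshaping for $\alpha>1$, where Eq. (1) is unavailable. We have not determined the profile around the forward threshold for $\alpha<1$. Finally, for $\alpha<1$ the constant $A_\alpha$ is characterized by Eq. (2), but not in closed form.

## Appendix A: Convergence under backward reshaping

We use two classical facts.

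- **Khatri–Šidák inequality [11].** For a centered Gaussian law, a symmetric convex set $K$, a linear functional $L$ and an increasing function $\varphi$, one has $E[\varphi(|L|)\mid K]\le E\varphi(|L|)$.
- **Prékopa's theorem [12].** Marginals of log-concave functions are log-concave.

Write $B_n(b)=\{X_k<b_k\text{ for }1\le k\le n\}$, and write $P_0$ for the law with $x_0=0$. Steps 1–5 hold for all $\alpha\in(0,2)$.

**1. Autoregressive form.** Extend $Z$ to negative times. Its increments $\xi_k=Z_k-Z_{k-1}$ have spectral density $|1-e^{i\theta}|^{1-\alpha}g(\theta)$, where
$$g(\theta)\propto|1-e^{i\theta}|^{1+\alpha}\sum_{l\in\mathbb Z}|\theta+2\pi l|^{-1-\alpha}.$$
The function $g$ is positive, and its derivative is Hölder continuous of order $\min(\alpha,1)$.

Fix $\beta$ with $\max(1,\alpha)/2<\beta<\min(s,1)$. By Bernstein's estimate, the Fourier coefficients $u_j$ of $\ln g$ satisfy $\sum|j|^\beta|u_j|<\infty$. Power series whose coefficients are summable with weight $(1+j)^\beta$ form a Banach algebra. It contains $(1-z)^s$, and hence
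$$c(z)=\sum_{j\ge0}c_jz^j=(1-z)^s\exp\Big(-\sum_{j\ge1}u_jz^j\Big).$$
The function $c(z)/(1-z)$ is outer, and its squared modulus is proportional to the reciprocal of the spectral density. Therefore
$$\sum_{j\ge0}c_jZ_{k-j}=\sigma\varepsilon_k,\qquad c_0=1,\qquad\sum_jc_j=0, \tag{A1}$$
where $\sigma>0$ and $\varepsilon_k$ is standard normal and independent of the increments before time $k$. The sum converges absolutely because $\beta>\alpha/2$.

The tails $\bar c_k=\sum_{j\ge k}|c_j|$ are $O(k^{-\beta})$, so $\kappa=\sigma^{-2}\sum_{k\ge1}\bar c_k^{\,2}$ is finite.

**2. Shifts of bounded cost.** Let $Q$ be a centered Gaussian law. Let $Q'$ be a shift of it with density $e^{L-w/2}$, where $L$ is linear with variance $w$. For symmetric convex $K$, the Khatri–Šidák inequality gives $1\le E_Q[e^{aL}\mid K]\le e^{a^2w/2}$ for all real $a$. Together with Cauchy–Schwarz, this yields for every event $F$
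$$e^{-w/2}Q(K)\le Q'(K)\le Q(K),$$
$$Q'(F|K)\le e^{w}Q(F|K)^{1/2},\qquad Q(F|K)\le e^{w/2}Q'(F|K)^{1/2}. \tag{A2}$$

Starting at $x_0$ amounts to adding $x_0$ to $\xi_1$. This shifts $\varepsilon_k$ by $x_0\sigma^{-1}\sum_{j<k}c_j$ for $k\ge1$, so $w\le\kappa x_0^2$. Average over $x_0$, with $K=B_n(b)$. There is a constant $C$, independent of $n$ and $b$, such that for every $M$
$$P(x_0>M\mid K)\le C\rho_0(x_0>M),$$
$$P(F|K)\le C\rho_0(x_0>M)+e^{\kappa M^2}P_0(F|K)^{1/2}. \tag{A3}$$
Here $F$ is any event for the path $(Z_k+x_0\mathbf 1_{k\ge1})_{k\in\mathbb Z}$.

**3. Bounds on the thresholds.** Given the past, $X_n$ has density at most $\sqrt{2/\pi}/\sigma$. Hence $m_n\ge p\sigma\sqrt{\pi/2}$.

Let $K=B_{n-1}(m)$. Since $P(X_n\ge m_n|K)=1-p$, Eq. (A3) gives $P_0(|Z_n|\ge m_n|K)\ge\eta$, with $\eta>0$ independent of $n$. Under $P_0(\cdot|K)$, the variable $Z_{n-1}$ has an even log-concave density on $[-m_{n-1},m_{n-1}]$. With the Khatri–Šidák inequality for $\xi_n$, this gives for every $r>0$
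$$P_0(|Z_n|\ge m_n\mid K)\le P(|\xi_1|>r)+\Big(1-\frac{m_n-r}{m_{n-1}}\Big)_+ . \tag{A4}$$
Choose $r$ so that the first term is at most $\eta/2$. Then $m_n\le(1-\eta/2)m_{n-1}+r$, so $m_n$ is bounded.

**4. Loss of memory.** We claim that if $b_k\to a\in(0,\infty)$, then the law of $X_{n+1}$ given $B_n(b)$ converges in total variation to a law $\nu_a$ that depends only on $a$ and $\alpha$.

Put $Y_k=x_0+Z_k$, which also obeys Eq. (A1). Given $B_n(b)$, the sequences $(Y_n,\dots,Y_1,0,0,\dots)$ are tight in the product topology. Their limit laws live on $[-a,a]^{\mathbb N}$.

The unconstrained times $0,-1,\dots$ contribute to Eq. (A1) at time $k$ at most
$$x_0\bar c_k+\sum_{l\ge0}|c_{k+l}||Z_{-l}|.$$
Under $P_0(\cdot|B_n(b))$ the sum has mean at most $\sum_l|c_{k+l}|l^{\alpha/2}$, which tends to zero as $k\to\infty$. By Eq. (A3), the whole contribution tends to zero in conditional probability, uniformly in $n$.

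Every limit law is therefore a Gibbs measure in the following sense. Given the older coordinates $y$, the $\ell$ most recent ones have the law $\pi_\ell(\cdot|y)$ of $\ell$ steps of Eq. (A1) with past $y$, conditioned on $[-a,a]^\ell$. Passing to the limit is legitimate because $\pi_\ell$ is continuous in $y$ and in the endpoints of the intervals.

Changing the past from $0$ to $y$ is a shift with $w\le\kappa a^2$, uniformly in $\ell$. By Eq. (A2),
$$\pi_\ell(F|y')\le e^{2\kappa a^2}\pi_\ell(F|y)^{1/4}\qquad\text{for all }y,y'.$$
By Jensen's inequality, any two Gibbs measures satisfy the same bound on cylinder sets, and hence on all Borel sets. They are therefore mutually absolutely continuous. Distinct extremal Gibbs measures are mutually singular, and every Gibbs measure is a mixture of extremal ones [13, Ch. 7]. So the Gibbs measure is unique. This route to uniqueness follows Ref. [14].

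The prediction of $Y_{n+1}$ from its past thus converges in law. Adding the independent Gaussian $\sigma\varepsilon_{n+1}$ turns this into convergence in total variation.

**5. The limiting threshold.** Put $\lambda(a)=\nu_a([0,a))$. Step 4 with $b\equiv a$ gives $\lambda(a)=\lim P_0(B_n(b))^{1/n}$. By Prékopa's theorem, $\ln\lambda$ is concave, and it is clearly nondecreasing.

We have $\lambda<1$ because $\nu_a$ has unbounded support. The density bound in Step 3 gives $\lambda(0+)=0$. Equation (A4) with all thresholds equal to $a$ gives $\lambda(\infty)=1$. Hence $\lambda$ is continuous and strictly increasing, and $\lambda(m_*)=p$ has a unique solution.

**6. Comparison for $\alpha\le1$.** Given $Y_0=y_0$, the density of $(Y_1,\dots,Y_n)$ is proportional to $e^{-q(y)/2}$. Here $q(y)$ is the least value of $\|f-f(0)\|^2$ subject to $f(k)=y_k$ for $0\le k\le n$.

The quadratic form $q$ inherits the first inequality in Eq. (1), and is unchanged when a constant is added to $y$. Hence $q(y)=\sum_{i<j}J_{ij}(y_i-y_j)^2$ with $J_{ij}\ge0$ (compare Ref. [15]).

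Now sum over signs. Relative to $\rho_0\otimes$Lebesgue measure, the density of $(X_0,\dots,X_n)$ is a product of one-site factors and the partition function of an Ising ferromagnet with couplings $J_{ij}x_ix_j$. By Griffiths' inequalities, the logarithm of this partition function has nonnegative mixed second derivatives. The FKG inequality therefore holds for this law and for its restrictions to boxes [16]. Consequently $P(X_n<u\mid B_{n-1}(b))$ is nonincreasing in each $b_k$.

Let $a^+=\limsup m_n$ and $b_k=\max(m_k,a^+)$, so that $b_k\to a^+$. Along a subsequence with $m_n\to a^+$, Step 4 gives
$$p=P(X_n<m_n\mid B_{n-1}(m))\ge P(X_n<m_n\mid B_{n-1}(b))\to\lambda(a^+).$$
In the same way, $p\le\lambda(\liminf m_n)$. Hence $m_n\to m_*$, and Step 4 gives convergence of the density. ∎

## Appendix B: Derivation of the drift law

Put $a_n=\sqrt{nV(n)}$. Because $V$ is nondecreasing,
$$\operatorname{Cov}(Z_k,Z_l)\ge\tfrac12V(\min(k,l)). \tag{B1}$$
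Uniformly for $k,l\le2n$, we have $\operatorname{Cov}(Z_k,Z_l)/V(n)=R(k/n,l/n)+o(1)$ and $a_k/a_n=(k/n)^s+o(1)$. Also $V(2l)\le4V(l)$, by stationarity of the increments.

**1. A limiting boundary.** From $p^k\le P(X_k>m_k)$ we get $0\le m_k\le(\sqrt{2\gamma}+o(1))a_k$. For $k<l$, the walkers removed at harvest $l$ were above $m_k$ at time $k$. Thus
$$(1-p)p^{l-1}\le P(|Z_l-Z_k|\ge m_k-m_l),$$
which gives $m_k-m_l\le C\sqrt{lV(l-k)}$.

Set $m_0=0$. Every subsequence has a further subsequence along which the sets $\{(k/n,m_k/a_n):0\le k\le2n\}$ converge in Hausdorff distance to a compact set $G$. Define $b(t)=\max\{y:(t,y)\in G\}$. Then $b$ is upper semicontinuous, $0\le b(t)\le\sqrt{2\gamma}\,t^s$, and
$$y\le y'+C(t'-t)^{\alpha/2}\quad\text{if }(t,y),(t',y')\in G\text{ and }t<t'. \tag{B2}$$
To obtain the asymptotics of $m_n$, it suffices to show that $(1,y)\in G$ implies $y=A_\alpha\sqrt{2\gamma}$. In Steps 2–5, $n$ runs along the chosen subsequence.

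**2. Paths above the boundary cost at least $\gamma t$.** Let $\mathcal C$ be the closed convex cone generated by the functions $R(\cdot,r)$, $0<r\le2$. We claim that, for $0<t<2$,
$$f\in\mathcal C\ \text{ and }\ f\ge b\text{ on }[0,t]\quad\Longrightarrow\quad\tfrac12\|f\|^2\ge\gamma t. \tag{B3}$$

Choose $K$ such that $m_k<Ka_k$ for all $k\ge1$ and $\sum_kP(|Z_k|>Ka_k)\le1/4$. For small $\delta>0$, choose a finite sum $h=\sum\mu_iR(\cdot,r_i)$ with $\mu_i\ge0$ and $\|h-f\|\le\delta^2$. Then $|h-f|\le2\delta^2$ on $[0,2]$. Put $N=\lfloor\delta n\rfloor$ and
$$L=\sqrt{\frac n{V(n)}}\sum_i\mu_iZ_{\lfloor nr_i\rfloor}+12K\sum_{l=2^j\le N}\sqrt{\frac l{V(l)}}\,Z_l .$$
The standard deviation of $L$ is at most $\sqrt n\,(\|h\|+C\sqrt\delta+o(1))$, with $C$ independent of $\delta$.

Consider the shift $H_k=\operatorname{Cov}(Z_k,L)$. By Eq. (B1), every term contributes a nonnegative amount. The first sum contributes $a_n[h(k/n)+o(1)]$. In the second sum, the largest $l\le\min(k,N)$ contributes at least $6Ka_l\ge2Ka_{\min(k,N)}$.

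The symmetric set $W=\{|z_k|\le Ka_{\min(k,N)}\text{ for }k\le2n\}$ has probability at least $1/2$ for large $n$. Let $z\in W$.

- For $k\le N$, we have $z_k+H_k\ge Ka_k>m_k$.
- For $N<k\le tn$, we have $z_k+H_k\ge a_n[f(k/n)-2\delta^2+K\delta^s+o(1)]$. This exceeds $m_k$ for small $\delta$, because $s<2$ and, by the definition of $G$, $m_k\le a_n[f(k/n)+o(1)]$ uniformly.

So every path in $W+H$ survives up to time $tn$. The Cameron–Martin formula and the symmetry of $W$ give
$$p^{\lfloor tn\rfloor}\ge P(Z\in W+H)\ge\tfrac12e^{-\operatorname{Var}(L)/2}.$$
Letting $n\to\infty$ and then $\delta\to0$ proves Eq. (B3).

**3. The case $\alpha>1$.** For $t\in[0,1]$,
$$R(t,1)-t^s=\tfrac12(t^{\alpha/2}-t^{1/2})^2+\tfrac12(1-t)\left[1-(1-t)^{\alpha-1}\right]\ge\tfrac12(\alpha-1)t(1-t). \tag{B4}$$
Suppose that $(1,y)\in G$ with $y<\sqrt{2\gamma}$, and consider the ratio $b(t)/R(t,1)$.

It tends to zero as $t\to0$, since $R(t,1)\ge t/2$. By Eq. (B4), it stays bounded away from $\sqrt{2\gamma}$ on compact subsets of $(0,1)$. By Eq. (B2), its upper limit as $t\uparrow1$ is at most $y$.

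Thus $b\le cR(\cdot,1)$ on $[0,1)$ for some $c<\sqrt{2\gamma}$. Since $\|R(\cdot,1)\|=1$, Eq. (B3) gives $c^2/2\ge\gamma t$ for all $t<1$, a contradiction. Hence $y=\sqrt{2\gamma}$.

**4. Energy balance for $\alpha\le1$.** For a boundary $u$, let
$$\mathcal E_t(u)=\min\left\{\tfrac12\|f\|^2:\ f\ge u\text{ on }[0,t]\right\}.$$
It is finite for all the boundaries below, since $2R(r,t)\ge r^\alpha$ for $r\le t$. We claim that
$$\mathcal E_t(b)=\gamma t\qquad(0<t<2). \tag{B5}$$

The minimizer $f$ satisfies $\langle f,g\rangle\ge0$ whenever $g\ge0$ on $[0,t]$. By the bipolar theorem, $f\in\mathcal C$. Equation (B3) then gives $\mathcal E_t(b)\ge\gamma t$.

Conversely, take finitely many distinct $r_i\in(0,t]$, and indices $k_i$ with $(k_i/n,m_{k_i}/a_n)\to(r_i,b(r_i))$. For $t<t'<2$, survival up to time $t'n$ requires $|Z_{k_i}|\ge a_n[b(r_i)+o(1)]$ for every $i$. The covariance of the vector $(Z_{k_i}/\sqrt{V(n)})$ tends to the nonsingular matrix $R(r_i,r_j)$. The finite-dimensional Gaussian tail bound therefore gives
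$$\gamma t'\ge\min\left\{\tfrac12\|f\|^2:\ |f(r_i)|\ge b(r_i)\text{ for all }i\right\}.$$
By Eq. (1), we may replace $f$ by $|f|$. So the weakly compact sets $\{f:\frac12\|f\|^2\le\gamma t',\ f(r)\ge b(r)\}$, indexed by $r\in(0,t]$, have the finite intersection property. Hence $\mathcal E_t(b)\le\gamma t'$, and letting $t'\downarrow t$ proves Eq. (B5).

**5. Uniqueness of the boundary for $\alpha\le1$.** Let $u,w$ be boundaries and $z=\min(u,w)$. If $u\le w$ on $[r,t]$, then
$$\mathcal E_t(z)-\mathcal E_r(z)\ge\mathcal E_t(u)-\mathcal E_r(u). \tag{B6}$$
To see this, let $f$ attain $\mathcal E_t(z)$ and let $g$ attain $\mathcal E_r(u)$. Then $\max(f,g)\ge u$ on $[0,t]$, and $\min(f,g)\ge z$ on $[0,r]$. Now apply Eq. (1).

Take $u=b$ and $w(t)=ct^s$. The scaling relation $\|\ell^sf(\cdot/\ell)\|^2=\ell\|f\|^2$ gives $\mathcal E_t(w)=\gamma't$, where $\gamma'=c^2/(2A_\alpha^2)$.

For all but countably many $c$, the set $\{b=w\}$ has measure zero. The set $U=\{b<w\}\subset(0,2)$ is open. By Eq. (B2), the set $U'=\{b>w\}$ contains a right neighbourhood of each of its points, so it is open up to a countable set.

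The function $t\mapsto\mathcal E_t(z)$ is nondecreasing. By Eqs. (B5) and (B6), its derivative is at least $\gamma$ almost everywhere on $U$. Exchanging the roles of $u$ and $w$, it is at least $\gamma'$ almost everywhere on $U'$. Since $z$ lies below both boundaries,
$$\gamma\,|U\cap[0,t]|+\gamma'\,|U'\cap[0,t]|\le\mathcal E_t(z)\le\min(\gamma,\gamma')\,t .$$
If $\gamma'>\gamma$, this forces $U'$ to have measure zero. If $\gamma'<\gamma$, it forces $U$ to have measure zero.

Letting $\gamma'\to\gamma$ from both sides gives $b(t)=A_\alpha\sqrt{2\gamma}\,t^s$ almost everywhere. Applying Eq. (B2) on both sides of $t=1$ shows that $(1,y)\in G$ implies $y=A_\alpha\sqrt{2\gamma}$.

**6. The constant.** Every admissible $f$ in Eq. (2) has $\|f\|\ge f(1)\ge1$, and $\|f\|=1$ only for $f=R(\cdot,1)$. This function is admissible for $\alpha\ge1$, by Eq. (B4). For $\alpha<1$ it is not, because $R(t,1)=1-\frac12(1-t)^\alpha+O(1-t)$ near $t=1$. So $A_\alpha=1$ in the first case and $A_\alpha<1$ in the second.

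The trial function $2R(\cdot,1)$ gives $A_\alpha\ge1/2$. In the Mandelbrot–Van Ness representation [17], replace the white noise by $\mathbf 1_{[0,1]}$. This produces a path of unit norm that equals $t^s\sqrt{\Gamma(1+\alpha)\sin(\pi\alpha/2)}/\Gamma(1+s)$ on $[0,1]$, and completes Eq. (4).

**7. The mean.** Fix $\epsilon>0$. For small $\delta$ and large $n$, we now know that $m_k\le m_n+\epsilon a_n$ for $n\le k\le(1+\delta)n$.

A survivor with $X_n>m_n+2\epsilon a_n$ passes all these harvests unless some $|Z_k-Z_n|$ exceeds $\epsilon a_n$. The unconditional probability of that exception is at most $2n\exp[-\epsilon^2nV(n)/(2V(\lfloor\delta n\rfloor))]$, which is below $p^{2n}$ if $\delta$ is small. Hence
$$P(X_n>m_n+2\epsilon a_n\mid S_n)\le p^{\lfloor\delta n\rfloor}+p^n.$$
For $c>\sqrt{2\gamma}$, the Gaussian tail gives $E[X_n;\,X_n>ca_n]=o(p^na_n)$. Together these estimates give $E[X_n|S_n]\sim m_n$. ∎

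## Appendix C: The shape of a superdiffusive population

Let $u_n$ be the right side of Eq. (5) without its error term, and let $x_0\le M$. Since $w_n\to\infty$, the Gaussian tail expansion gives, for each fixed $x$,
$$P(X_n>u_n+xw_n)\sim P(|Z_n|>u_n+xw_n\pm M)\sim p^ne^{-x}. \tag{C1}$$
In particular, $q_n=u_n+o(w_n)$. Also $m_k\le q_k$ for every $k$, because $p^k\le P(X_k>m_k)$.

Put $\epsilon=\gamma(\alpha-1)/12$. We claim that
$$P\left(X_k\le q_k\text{ for some }1\le k<n\ \middle|\ X_n>u_n-\epsilon w_n\right)\to0. \tag{C2}$$
By Eq. (C1) and symmetry, it suffices to bound the probability that $Z_k\le q_k+M$ for some $1\le k<n$, given $Z_n=y$, uniformly in $y\ge u_n-\epsilon w_n-M$.

Write $t=k/n$ and $j=\min(k,n-k)$. Given $Z_n=y$, the variable $Z_k$ is Gaussian with mean $yR(t,1)$ and variance at most $j^\alpha$. The ratio $u_k/k^s$ is eventually increasing, so $q_k\le t^su_n+o(w_n)$ uniformly in $k<n$.

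Use Eq. (B4), together with $R(t,1)\le1$, $u_n\sim2\gamma nw_n$ and $nt(1-t)\ge j/2$. For large $n$ these give
$$yR(t,1)-q_k-M\ge\tfrac12(\alpha-1)u_nt(1-t)-\epsilon w_n-o(w_n)\ge4\epsilon jw_n .$$
The probability in question is therefore at most $2\sum_{j\ge1}\exp(-8\epsilon^2j^{2-\alpha}w_n^2)$, which tends to zero. This proves Eq. (C2).

A walker that stays above all the $q_k$ survives. Equations (C1) and (C2) thus give
$$P(S_{n-1},\,X_n>u_n+xw_n)\sim p^ne^{-x}\qquad(x\ge-\epsilon).$$
Comparison with $P(S_{n-1},X_n>m_n)=p^n$ yields Eqs. (5) and (6).

Finally, $S_n$ and $\{X_n>q_n\}$ both have probability $p^n$. By Eq. (C2), their intersection has probability $(1-o(1))p^n$. This is the statement about total variation. ∎

## Appendix D: Heavy-tailed renewals

**(a) Collapse of the CTRW.** Let $r_k(x)$ be the probability that harvest $k$ keeps a walker at $x$, and put $\theta_k=r_k(0)$. Then $\theta_k>0$ and $r_k(x)\le\theta_k$. Hence
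$$W_n=\frac{p^n}{\theta_1\cdots\theta_n}=E\prod_{k=1}^n\frac{r_k(X_k)}{\theta_k}$$
is nonincreasing in $n$.

If harvest $k$ leaves survivors away from the origin, then $\theta_k=1$ and $W_k=pW_{k-1}$. On the other hand, a walker can reach the origin before time $1$ and wait there. This gives $W_n\ge cP(T>n)=n^{-\mu+o(1)}$. So at most $(\mu/\gamma+o(1))\ln n$ of the first $n$ harvests leave survivors away from the origin.

**(b) Speed of the CTRW.** The function $\Lambda$ is convex and analytic on $(0,\infty)$. Since $T$ can be arbitrarily small, $\Lambda(k)/k\to\infty$. So $\Lambda$ is strictly convex, and the minimum defining $v$ is attained at some $k_*$. There $\Lambda'(k_*)=v$ and $I(k_*)=\gamma$, where $I(k)=k\Lambda'(k)-\Lambda(k)$.

Denote the jumps by $\Delta_i$ and the waits by $T_i$. The products of $e^{k\Delta_i-\Lambda(k)T_i}$ form a martingale with mean one. The maximal inequality, applied after the first jump following time $j$, gives
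$$P(|Z_n-Z_j|\ge y)\le2e^{-k(y-1)+\Lambda(k)(n-j)}. \tag{D1}$$
Taking $j=0$ and $k=k_*$ yields $m_n\le vn+C$.

Fix $\delta\in(0,1)$, and choose $k>k_*$ with $(1-\delta)I(k)<\gamma$. Under the law tilted by this martingale, $Z_t/t\to\Lambda'(k)>v$ almost surely. The first jumps can be made rapid and positive, so $Z_j>vj+C$ for all $j\ge1$ with positive tilted probability.

Undo the tilt at the first jump after time $(1-\delta)n$, and require the next wait to exceed $n$. This gives an event of probability at least $e^{-(1-\delta)I(k)n-o(n)}\gg p^n$. On it, the walker passes every harvest up to time $(1-\delta)n$, and then stays above $v(1-\delta)n$ until time $n$. These walkers cannot all survive. Hence, for large $n$, $m_j\ge v(1-\delta)n$ for some $j\in[(1-\delta)n,n]$.

If $j<n$, the walkers removed at time $n$ show that $(1-p)p^{n-1}\le P(|Z_n-Z_j|\ge m_j-m_n)$. By Eq. (D1), for every $k'>0$,
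$$\liminf_{n\to\infty}\frac{m_n}n\ge v(1-\delta)-\frac{\gamma+\delta\Lambda(k')}{k'}.$$
Let $\delta\to0$ and then $k'\to\infty$.

**(c) Condensation of the Lévy walk.** Let $F_n$ be the event that the walker has moved to the right throughout $[0,n]$. It coincides with the event that $X_n$ takes its largest possible value, $x_0+v_0n$.

The time of the first reversal is a geometric sum of flight durations. For regularly varying tails, the tail of such a sum is asymptotic to the mean number of terms times $P(T>n)$ [18]. Thus $r_n=P(F_{n+1})/P(F_n)\to1$.

On $F_n$, survival is decided by independent coin tosses, so $P(F_{n+1}\mid F_n\cap S_n)=r_n$. The fraction $\phi_n=P(F_n|S_n)$ therefore obeys
$$\phi_{n+1}=\min(1,\ \phi_nr_n/p),\qquad\phi_0=1.$$
Since $r_n/p\to1/p>1$, we have $\phi_n=1$ for all large $n$. The fraction just before the next harvest is then $r_n$, which tends to one. ∎
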